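\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kl}[2]{D(#1\,\|\,#2)}
\newcommand{\Nd}{N_{\mathrm{dist}}}
\newcommand{\Nt}{N_{\mathrm{tree}}}
\newcommand{\pa}{\mathrm{pa}}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{The Sample Complexity of Learning Tree-Structured Distributions\\ and of Learning Their Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
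\maketitle

\begin{abstract}
Let $P$ be a tree-structured distribution on $n$ variables over an alphabet of size $k$. A tree $T$ is $\eps$-approximate for $P$ if some $T$-structured $Q$ has $\kl{P}{Q}\le\eps$. Bhattacharyya, Gayen, Price and Vinodchandran (STOC, 2021) proved that the Chow-Liu algorithm finds such a tree from $\wt O(nk^3/\eps)$ samples. We show that, for failure probability $\delta$, its sample complexity is
$\Theta\big(\frac n\eps(k^2+\log\frac{nk}{\eps}\log\frac n\delta)\big)$.
The same expression is the optimal sample complexity of properly learning $P$ in KL divergence. Finding only the tree is easier, and for that task Chow-Liu is polynomially suboptimal: the optimal sample complexity is $\wt\Theta\big(\min\{nk^{3/2}/\eps,\,(nk/\eps)^{4/3}\}\big)$, and it is attained in polynomial time. The algorithm combines a new tester for the order of a three-variable Markov chain with a black-box reduction from tree recovery to testing. These results answer two questions of Bhattacharyya et al.
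\end{abstract}

\section{Introduction}

A graphical model describes a distribution on many variables through a graph that records which of them interact directly. Models on trees are especially useful, because they have few parameters and allow fast exact inference. Let $\Sigma$ be an alphabet of size $k$ and let $T$ be a tree on $[n]$, rooted anywhere. A distribution $P$ on $\Sigma^n$ is \emph{$T$-structured} if
\[
P(x)=\prod_{v\in[n]}P(x_v\mid x_{\pa(v)}),
\]
where $\pa(v)$ is the parent of $v$ and the factor at the root is unconditional. The choice of root does not matter.

The standard way to fit such a model is due to Chow and Liu~\cite{CL68}. Their algorithm computes the mutual information of every pair of variables under the empirical distribution, and returns a spanning tree of largest total weight. Exact recovery of the true tree can require arbitrarily many samples, since another tree may be almost as good. We therefore use the criterion of Bhattacharyya, Gayen, Price and Vinodchandran~\cite{BGPV21}. Let $P_T$ minimize $\kl{P}{Q}$ over $T$-structured $Q$. For tree-structured $P$, a tree $T$ is \emph{$\eps$-approximate} if
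\[
\kl{P}{P_T}\le\eps .
\]

The main theorem of~\cite{BGPV21} states that Chow-Liu returns an $\eps$-approximate tree with probability $1-\delta$ from $\wt O(\frac{nk^3}{\eps}\log\frac1\delta)$ samples. The accompanying lower bound, $\Omega(\frac n\eps\log\frac n\eps)$, does not involve $k$. That paper asks whether the factor $k^3$ can be reduced. It also asks whether tree recovery reduces to conditional independence testing as a black box. We answer both questions positively, and we find the right dependence on $k$.

\subsection{Our Contributions}

Throughout, $n\ge4$, $k\ge2$, $0<\delta\le1/3$ and $0<\eps\le c_0n$, where $c_0>0$ is a small absolute constant. The only assumption on $P$ is that it is tree-structured. Define
\[
\Nd=\frac n\eps\left(k^2+\log\frac{nk}{\eps}\log\frac n\delta\right),
\qquad
\Nt=\min\left\{\frac{nk^{3/2}}{\eps},\ \Big(\frac{nk}{\eps}\Big)^{4/3}\right\}.
\]
Our first result determines the sample complexity of Chow-Liu up to a constant factor, in all four parameters.

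\begin{theorem}\label{thm:cl}
There are absolute constants $C,c>0$ such that the following holds, however ties are broken. With $N\ge C\Nd$ samples from a tree-structured $P$, Chow-Liu returns an $\eps$-approximate tree with probability at least $1-\delta$. For every $N\le c\Nd$, there is a tree-structured $P$ on which it fails with probability more than $\delta$.
\end{theorem}

If the goal is a tree-structured approximation of $P$ itself, no algorithm does better.

\begin{theorem}\label{thm:dist}
The sample complexity of finding a tree-structured $Q$ with $\kl{P}{Q}\le\eps$, with probability at least $1-\delta$, is $\Theta(\Nd)$. It is attained by Chow-Liu followed by additive smoothing.
\end{theorem}

Our main result is that a good tree can be found with far fewer samples than are needed to estimate the $k\times k$ tables on its edges.

\begin{theorem}\label{thm:tree}
There is a polynomial-time algorithm that finds an $\eps$-approximate tree, with probability at least $1-\delta$, from
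$O\big(\Nt\log^{8/3}\frac{nk}{\eps}\log\frac n\delta\big)$ samples.
Every algorithm with this guarantee needs
$\Omega\big(\Nt+\frac n\eps\log\frac{nk}{\eps}\log\frac n\delta\big)$ samples.
\end{theorem}

For fixed $n,\eps,\delta$, the optimal exponent of $k$ is thus $4/3$, while that of Chow-Liu is $2$. For fixed $k$, Chow-Liu is optimal up to a constant factor.

The algorithm of Theorem~\ref{thm:tree} rests on the following testing problem.

\begin{definition}\label{def:order}
An \emph{$\eta$-order tester} receives samples of a triple $(X,Y,Z)$ over $\Sigma^3$. It should
\begin{enumerate}
\item accept if $I(Y;Z\mid X)=0$, and
\item reject if $I(Y;Z\mid X)\ge\eta$ and $I(X;Z\mid Y)=0$.
\end{enumerate}
On other inputs either answer is correct.
\end{definition}

Without the condition $I(X;Z\mid Y)=0$ this is conditional mutual information testing, which needs $\Omega(k^{7/4})$ samples even for constant $\eta$~\cite{CDKS18}. With it, the problem is polynomially easier.

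\begin{theorem}[Order Tester]\label{thm:tester}
Let $0<\eta\le1/2$ and $\Lambda=\log(8k/\eta)$. There is a polynomial-time $\eta$-order tester that errs with probability at most $\delta$ and uses
\[
O\left(\min\left\{\frac{k^{3/2}\Lambda^2}{\eta},\Big(\frac{k\Lambda^2}{\eta}\Big)^{4/3}\right\}\log\frac1\delta\right)\text{ samples.}
\]
\end{theorem}

\begin{theorem}[Black-Box Reduction]\label{thm:reduction}
Given correct answers of an $\eta$-order tester on all ordered triples of distinct variables of a tree-structured $P$, one can find a $2\eta(n-1)$-approximate tree in deterministic time polynomial in $n$.
\end{theorem}

Every conditional mutual information tester is an order tester, so this includes the reduction asked for in~\cite{BGPV21}.

\subsection{Related Work}

The closest improvement of~\cite{BGPV21} that we know is due to Bhattacharyya, Gayen, George John, Sen and Vinodchandran~\cite{BGJSV24}. Using online learning, they learn $P$ in KL divergence from $\wt O(nk^2/(\eps\delta))$ samples. Their output is a mixture of exponentially many tree models. When it must be a single tree model, their bound is $\wt O(n^3/(\eps\delta)^2+nk^2/\eps)$. They remark that Chow-Liu was not known to achieve $\wt O(nk^2/\eps)$. They also note that $\Omega(nk^2)$ samples are needed to learn the distribution. Theorem~\ref{thm:tree} shows that this lower bound does not extend to learning the tree.

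For binary alphabets, Daskalakis and Pan~\cite{DP21} showed that Chow-Liu learns $P$ to total variation distance $\alpha$ from $O(n\log n/\alpha^2)$ samples. By Theorem~\ref{thm:dist}, learning in KL divergence costs a further logarithm. For large alphabets, Jiao, Venkat, Han and Weissman~\cite{JVHW15} proposed improving Chow-Liu by reducing the bias of its mutual information estimates. Our lower bound for Chow-Liu comes from that bias. Our new algorithm does not estimate mutual information at all.

Conditional independence testing was studied by Canonne, Diakonikolas, Kane and Stewart~\cite{CDKS18} in total variation distance. Seyfried, Sen and Tomamichel~\cite{SST25} test conditional mutual information with $\wt O(k^{7/4}/\eta)$ samples. Gao, Wang and Aragam~\cite{GWA25} reduce exact recovery of polyforests to conditional independence testing under a strong faithfulness assumption, which Theorem~\ref{thm:reduction} does not need. The rate in Theorem~\ref{thm:tester} is, up to logarithms, that of Hellinger closeness testing on $k^2$ points~\cite{DK16}. Our $\Omega(\Nt)$ bound adapts the construction with heavy and light points that Diakonikolas and Kane~\cite{DK16} used for closeness testing.

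We use two published concentration bounds, by Agrawal~\cite{Agr20} and Mourtada~\cite{Mou25}. From~\cite{BGPV21} we take the pairing of true and returned edges, and the insight that the estimation errors of paired edges largely cancel.

\section{Proof Overview}

In this section $\eta\approx\eps/n$ is the loss allowed on each edge.

\subsection{Finding an Approximate Tree}

\paragraph{Chow-Liu.}
The factor $k^3$ in~\cite{BGPV21} comes from controlling the empirical distribution of three variables. We only control that of pairs. The plug-in mutual information equals the sample mean of $\log\frac{P(x,y)}{P(x)P(y)}$, up to a remainder of order $k^2/N$. Suppose a true edge lies on the path between two other vertices. The difference of the two corresponding logarithms then behaves like a log-likelihood ratio, and a Chernoff bound controls it with only a logarithmic dependence on $k$.

\paragraph{The reduction.}
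A rejection by the tester certifies that some vertex does not lie between two others in the true tree. Call a pair $f$ a \emph{substitute} for a true edge $e$ if neither endpoint of $f$ has been excluded from lying between the endpoints of $e$. Information inequalities show that a substitute loses at most $2\eta$. So we want a tree whose edges can be matched to the unknown true edges as substitutes. We attach a cut to each chosen edge and require these cuts to be linearly independent. A determinant then supplies the matching, whatever the true tree is. Finding the edges and cuts is a matroid intersection problem.

\subsection{Order Testing}

View each sample as an edge from $X_i$ to $Y_i$ with color $Z_i$. If $X-Y-Z$ is a Markov chain, then $m$ edges at a value of $Y$ have identically distributed colors, while $m$ edges at a value of $X$ need not. By the AM--GM inequality, groups of the second kind show at least as many distinct colors on average. This comparison has no bias, provided both sides use the same $m$ and the same set of edges. We arrange this by passing to the largest subgraph of minimum degree at least $m$.

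We sum the difference of the two counts over dyadic $m$. Up to logarithms, the result has mean at least $\min\{N\eta,(N\eta/k)^2\}$ in the rejecting case, against noise of order $\min\{k,\sqrt N\}$. Equating the two gives both branches of Theorem~\ref{thm:tester}.

\subsection{Questions}

The two bounds in Theorem~\ref{thm:tree} differ by logarithmic factors, which we have not been able to remove. It would also be useful to have an algorithm with this sample complexity that runs about as fast as Chow-Liu. Our proofs use that $P$ is exactly tree-structured, and we do not know how much misspecification they tolerate.

\subsection{Organization}

Section~\ref{sec:prelim} collects tools. Section~\ref{sec:test} proves Theorem~\ref{thm:tester}. Section~\ref{sec:tree} proves Theorem~\ref{thm:reduction} and the upper bounds of Theorems~\ref{thm:cl} and~\ref{thm:tree}. Section~\ref{sec:dist} proves the upper bound of Theorem~\ref{thm:dist}. The lower bounds are in Section~\ref{sec:lower} and Appendix~\ref{app:dist}.

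\section{Notation and Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown. We write $T^*$ for a tree such that $P$ is $T^*$-structured. For a pair $f=uv$ of vertices, $P_f$ is the marginal on $f$ and $w(f)=I(X_u;X_v)$. For a set $T$ of pairs, $w(T)=\sum_{f\in T}w(f)$. Hats denote the same quantities under the empirical distribution of $N$ samples, and $\wh\E$ is the sample mean. Chow-Liu returns a spanning tree $\wh T$ maximizing $\wh w$.

\begin{fact}[\cite{CL68}; see {\cite[Section 3]{BGPV21}}]\label{fact:cl}
For every rooted tree $T$ and every $T$-structured $Q$,
\begin{align}
\kl{P}{P_T}&=w(T^*)-w(T),\label{eq:loss}\\
\kl{P}{Q}&=\kl{P}{P_T}+\sum_v\E_{X\sim P}\,\kl{P_{v}(\cdot\mid X_{\pa(v)})}{Q_{v}(\cdot\mid X_{\pa(v)})}.\label{eq:param}
\end{align}
\end{fact}

Variables taken in order along a path of $T^*$ form a Markov chain. For a Markov chain $X-Y-Z$, the chain rule gives
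\begin{equation}\label{eq:chain}
I(Y;Z)-I(X;Z)=I(Y;Z\mid X).
\end{equation}
We put $\kappa(a,b)=a\log(a/b)-a+b\ge0$, so that $\kl{p}{q}=\sum_z\kappa(p_z,q_z)$. The random variable $\iota(X;Y)=\log\frac{P(X,Y)}{P(X)P(Y)}$ has mean $I(X;Y)$. Expanding the logarithms shows that
\begin{equation}\label{eq:plugin}
\wh I(X;Y)=\wh\E\,\iota(X;Y)+\kl{\wh P_{XY}}{P_{XY}}-\kl{\wh P_X}{P_X}-\kl{\wh P_Y}{P_Y}.
\end{equation}
By data processing, $|\wh I(X;Y)-\wh\E\,\iota(X;Y)|\le\kl{\wh P_{XY}}{P_{XY}}$.

\begin{theorem}[\cite{Agr20}]\label{thm:agrawal}
Let $\wh p$ be the empirical distribution of $N$ samples from a distribution $p$ on $d$ points. Then $\E e^{s\kl{\wh p}{p}}\le(1-s/N)^{-(d-1)}$ for $0\le s<N$. In particular, $\E\kl{\wh p}{p}\le d/N$ and $\Pr[\kl{\wh p}{p}>a]\le2^de^{-Na/2}$.
\end{theorem}

We use the Efron--Stein inequality in the following form~\cite[Theorem 3.1]{BLM13}. If $F$ is a function of independent variables, and $F^{(i)}$ is any function of all of them but the $i$th, then $\Var F\le\sum_i\E(F-F^{(i)})^2$.

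The next lemma is used in the analysis of both algorithms. Its proof is a truncation argument of the kind used for likelihood ratios by Wong and Shen~\cite{WS95}.

\begin{lemma}\label{lem:lr}
Let $U-X-Y-V$ be a Markov chain over $\Sigma$, where $U=X$ or $V=Y$ is allowed. Let $\ell=\iota(X;Y)-\iota(U;V)$ and $\Delta=\E\ell$. For $0<\eta\le1/2$, put $\Lambda=\log(8k/\eta)$ and $t=1/(10\Lambda)$. Then
\[
\E e^{-\ell}\le1\qquad\text{and}\qquad\E e^{-t\ell}\le1-\tfrac t4(3\Delta-\eta).
\]
\end{lemma}

\begin{proof}
The joint law is $P(x,y)P(u\mid x)P(v\mid y)$. Summing over symbols of positive probability,
\[
\E e^{-\ell}\le\sum_{u,x,y,v}P(u,x)P(y,v)\frac{P(u,v)}{P(u)P(v)}=1.
\]
Next, $e^\ell=\frac{P(Y\mid X)}{P(Y\mid U)}\cdot\frac{P(U\mid Y)}{P(U\mid V)}$. Both $1/P(Y\mid U)$ and $1/P(U\mid V)$ have mean at most $k$, so $\E e^{\ell/2}\le k$ by Cauchy--Schwarz.

Let $\psi(s)=e^{-s}-1+s\ge0$, so that $\E\psi(\ell)\le\Delta$. Note that $\Lambda\ge2$. We bound $\psi(ts)$ in three ranges.
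\begin{itemize}
\item If $s\le0$, the power series gives $\psi(ts)\le t^2\psi(s)\le\frac t4\psi(s)$.
\item If $0\le s\le4\Lambda$, we use $\psi(s)\ge s^2/(2+s)$, which is equivalent to $e^{-s}\ge\frac{2-s}{2+s}$. It gives $\psi(ts)\le t^2s^2/2\le t^2(1+2\Lambda)\psi(s)\le\frac t4\psi(s)$.
\item If $s>4\Lambda$, then $\psi(ts)\le ts\le2te^{s/4}\le2te^{-\Lambda}e^{s/2}$.
\end{itemize}
Hence $\E\psi(t\ell)\le\frac t4\Delta+2te^{-\Lambda}k=\frac t4(\Delta+\eta)$. Finally, $\E e^{-t\ell}=1-t\Delta+\E\psi(t\ell)$.
\end{proof}

\section{Testing the Order of a Markov Chain}\label{sec:test}

\paragraph{Setup.}
From $N\ge2$ samples, form a bipartite multigraph $G$ with a copy of $\Sigma$ on each side. Sample $i$ is an edge from the left vertex $X_i$ to the right vertex $Y_i$. Its \emph{color} is $Z_i$ together with a fresh fair bit. There are $2k$ colors, and the extra bit ensures that each has conditional probability at most $1/2$. Below, $x$, $y$ and $z$ range over left vertices, right vertices and colors.

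The \emph{$m$-core} of $G$ is what remains after repeatedly deleting vertices of degree less than $m$. Let $A_m\subseteq[N]$ be its edge set. The sets $A_m$ decrease with $m$. Each deletion removes at most $m-1$ edges, so
\begin{equation}\label{eq:core}
N-|A_m|\le2k(m-1).
\end{equation}
For a vertex $v$ of the $m$-core, let $E_m(v)$ be its set of edges in $A_m$, and let $d_m(v)=|E_m(v)|\ge m$. With $B$ a uniformly random $m$-subset of $E_m(v)$, define
\[
F_m(v)=\frac{d_m(v)}{m}\,\E_B[\text{number of distinct colors in }B].
\]
This average is the rarefaction statistic of ecology~\cite{Hur71}. It equals $\sum_z\big(1-\binom{d-c_z}{m}/\binom dm\big)$, where $d=d_m(v)$ and $c_z$ counts color $z$ in $E_m(v)$, so it is computable in polynomial time.

Let $L=\lfloor\log_2N\rfloor$, $\rho=\min\{k,\sqrt N\}$ and $\theta=100L\rho$. Summing over the vertices of the $m$-core, put
\[
W_m=\sum_xF_m(x)-\sum_yF_m(y),\qquad W=\sum_{m\in\{2,4,\dots,2^L\}}W_m .
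\]
\emph{The tester rejects if and only if $W\ge\theta$.}

Until Section~\ref{sec:sound} we assume that $X-Y-Z$ is a Markov chain. Let $g(y)$ be the distribution of the color given $Y=y$. Write $g_i=g(Y_i)$ and $u_{iz}=1-g_{iz}\in[1/2,1]$. Conditioned on $G$, that is, on all pairs $(X_i,Y_i)$, the colors are independent with distributions $g_i$.

\subsection{Analysis of the AM--GM Gap}

Define $\Phi(u_1,\dots,u_m)=\frac1m\sum_iu_i^m-\prod_iu_i$. The first inequality below will bound the mean of $W_m$, and the second its variance.

\begin{lemma}\label{lem:phi}
For even $m$ and $u\in[1/2,1]^m$:
\begin{enumerate}
\item $\displaystyle\Phi(u)\ge\frac1{2m(m-1)}\sum_{i\ne j}\big(u_i^{m/2}-u_j^{m/2}\big)^2$, where the sum is over ordered pairs;
\item $\displaystyle\sum_i(1-u_i)\Big(u_i^{m-1}-\prod_{j\ne i}u_j\Big)^2\le12\,\Phi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Of (1):} Fix a perfect matching $M$ of $[m]$. By AM--GM, $\prod_iu_i\le\frac2m\sum_{ij\in M}(u_iu_j)^{m/2}$. Hence $\Phi(u)\ge\frac1m\sum_{ij\in M}(u_i^{m/2}-u_j^{m/2})^2$. Now average over $M$.

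\emph{Of (2):} Put $a_i=u_i^m$ and $\pi=\prod_iu_i$. Since $\sum_i\log(\pi/a_i)=0$, we have $\Phi(u)=\frac1m\sum_i\kappa(\pi,a_i)$. The $i$th term on the left of (2) is
\[
\frac{1-u_i}{u_i^2}(a_i-\pi)^2\le\frac4m(a_i-\pi)^2\log\frac1{a_i}.
\]
So it suffices to show $(a-\pi)^2\log(1/a)\le3\kappa$ for $a,\pi\in(0,1]$, where $\kappa=\kappa(\pi,a)$. Taylor's theorem gives $(a-\pi)^2\le2\kappa\max\{a,\pi\}$. If $a\ge\pi$, the claim follows from $a\log(1/a)\le1$. If $a<\pi$, then
\[
\pi\log(1/a)=\kappa+\pi-a+\pi\log(1/\pi)\le\kappa+1
\quad\text{and}\quad
(a-\pi)^2/\pi\le\min\{1,2\kappa\}.
\]
The product of these two bounds is at most $3\kappa$.
\end{proof}

\subsection{Properties of the Statistic}

Let $\mu_m=\E[W_m\mid G]$ and $\mu=\E[W\mid G]$.

\begin{lemma}\label{lem:moments}
For each $m\in\{2,4,\dots,2^L\}$, with $B$ a uniform $m$-subset of $E_m(x)$,
\begin{equation}\label{eq:mean}
\mu_m=\sum_x\frac{d_m(x)}{m}\sum_z\E_B\,\Phi\big((u_{iz})_{i\in B}\big)\ \ge\ 0.
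\end{equation}
Moreover, $\Var(W_m\mid G)\le16\rho^2+12\mu_m$.
\end{lemma}

\begin{proof}
Condition on $G$ throughout. A set $B$ contains color $z$ with probability $1-\prod_{i\in B}u_{iz}$. At a right vertex the factors in this product are all equal. Regrouping the edges by their left endpoints, we get
\[
\sum_y\E F_m(y)=\frac1m\sum_{i\in A_m}\sum_z(1-u_{iz}^m)
=\sum_x\frac{d_m(x)}m\sum_z\E_B\Big[1-\frac1m\sum_{i\in B}u_{iz}^m\Big].
\]
Subtracting this from $\sum_x\E F_m(x)$ gives~\eqref{eq:mean}.

For $i\in E_m(v)$, let $R_{v,i,z}$ be the fraction of $(m-1)$-subsets of $E_m(v)\setminus\{i\}$ that avoid color $z$. It does not depend on the color of $i$. Giving edge $i$ the color $z$, instead of leaving it uncolored, raises $F_m(v)$ by exactly $R_{v,i,z}$, because $\Pr[i\in B]=m/d_m(v)$. By Efron--Stein,
\begin{equation}\label{eq:es}
\Var W_m\le\sum_{i\in A_m}\sum_zg_{iz}\,\E\big(R_{X_i,i,z}-R_{Y_i,i,z}\big)^2 .
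\end{equation}
This is at most $N$. It remains to bound it by $16k^2+12\mu_m$. We use
$\E(R-R')^2\le(\E R-\E R')^2+2\Var R+2\Var R'$.

\emph{The means.} We have $\E R_{Y_i,i,z}=u_{iz}^{m-1}$. Also, $\E R_{X_i,i,z}$ is the average of $\prod_{j\in B\setminus\{i\}}u_{jz}$ over the $m$-subsets $B\ni i$ of $E_m(X_i)$. For fixed $x$ and $z$, Jensen's inequality gives
\[
\sum_{i\in E_m(x)}g_{iz}\big(\E R_{x,i,z}-\E R_{Y_i,i,z}\big)^2
\le\frac{d_m(x)}m\,\E_B\sum_{i\in B}(1-u_{iz})\Big(u_{iz}^{m-1}-\prod_{j\in B\setminus\{i\}}u_{jz}\Big)^2 .
\]
By Lemma~\ref{lem:phi}(2) and~\eqref{eq:mean}, the sum over $x$ and $z$ is at most $12\mu_m$.

\emph{The variances.} Fix a vertex $v$ on either side and a color $z$, and let $d=d_m(v)$. Let $R_{ij}\in[0,1]$ be the fraction of $(m-2)$-subsets of $E_m(v)\setminus\{i,j\}$ that avoid $z$. Uncoloring $j$ changes $R_{v,i,z}$ by $\frac{m-1}{d-1}R_{ij}$ if $j$ has color $z$, and does not change it otherwise. By Efron--Stein and $\frac{m-1}{d-1}\le\frac md$,
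\begin{align*}
\sum_{i\in E_m(v)}g_{iz}\Var R_{v,i,z}
&\le\sum_{i\ne j}\frac{m(m-1)}{d(d-1)}\,g_{iz}g_{jz}\,\E R_{ij}\\
&=2\Pr[\text{exactly two edges of $B$ have color $z$}]\le2 .
\end{align*}
There are at most $4k^2$ pairs $(v,z)$, so the variances contribute at most $16k^2$ to~\eqref{eq:es}.
\end{proof}

\begin{corollary}\label{cor:cheb}
For every $G$, we have $\mu\ge0$ and $\Pr[W>\mu/2-\theta\mid G]\ge0.9$.
\end{corollary}

\begin{proof}
By Cauchy--Schwarz, $\Var(W\mid G)\le L\sum_m\Var(W_m\mid G)\le16L^2\rho^2+12L\mu$. We also have $(\mu/2+\theta)^2\ge\max\{\theta^2,2\mu\theta\}$. Chebyshev's inequality bounds the failure probability by $16L^2\rho^2/\theta^2+6L/\theta<0.1$.
\end{proof}

\subsection{Completeness}

We now show that $\mu$ is large when $I(Y;Z\mid X)\ge\eta$. Let $E(x)$ be the set of all edges of $G$ at $x$, and let $d(x)=|E(x)|$. Taking square roots coordinatewise, define
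\[
S=\sum_{x:\,d(x)>0}\frac1{d(x)}\sum_{i,j\in E(x)}\big\|\sqrt{g_i}-\sqrt{g_j}\big\|_2^2 .
\]

\begin{lemma}\label{lem:signal}
For every $G$ and every $s\in[0,1]$, we have $64\mu\ge s(S-8k)-32s^2k^2L$.
\end{lemma}

\begin{proof}
Let $m_i$ be the largest $m\in\{1,2,4,\dots,2^L\}$ with $i\in A_m$, and let $m_{ij}=\min\{m_i,m_j\}$. An edge with $m_i=m$ lies outside $A_{2m}$. By~\eqref{eq:core} there are at most $4km$ such edges, so
\begin{equation}\label{eq:levels}
\sum_i\frac1{m_i}\le4k(L+1)\le8kL .
\end{equation}
By~\eqref{eq:mean}, Lemma~\ref{lem:phi}(1) and $d_m(x)\le d(x)$,
\begin{equation}\label{eq:pairs}
\mu\ge\sum_x\frac1{2d(x)}\sum_{i,j\in E(x)}\sum_z\ \sum_{m\in\{2,4,\dots\},\,m\le m_{ij}}\frac1m\big(u_{iz}^{m/2}-u_{jz}^{m/2}\big)^2 .
\end{equation}

Fix $i,j,z$ with $m_{ij}\ge2$. Put $p=g_{iz}$, $q=g_{jz}$ and $a=(\sqrt p-\sqrt q)^2$. Let $m$ be the largest power of two that is at most $\min\{m_{ij},1/p,1/q\}$. Then $m\ge2$ and $2m\ge1/(p+q+1/m_{ij})$. On $[0,1/m]$, the derivative of $r\mapsto(1-r)^{m/2}$ has absolute value at least $m/4$. So the innermost sum in~\eqref{eq:pairs} is at least
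\[
\frac{m(p-q)^2}{16}\ge\frac1{32}\cdot\frac{(p-q)^2}{p+q+1/m_{ij}}
\ge\frac1{32}\cdot\frac{a^2}{a+1/m_{ij}}
\ge\frac1{32}\Big(sa-\frac{s^2}{m_{ij}}\Big).
\]
The second step uses $(p-q)^2\ge a(p+q)$ and $p+q\ge a$. The third uses $a^2/b\ge2sa-s^2b$ and $s\le1$.

We substitute this into~\eqref{eq:pairs}. At most $2k$ edges have $m_i=1$, and the pairs containing a given edge contribute at most $4$ to $S$. So the pairs with $m_{ij}\ge2$ contribute at least $S-8k$ to $S$. For the subtracted terms, $1/m_{ij}\le1/m_i+1/m_j$ and~\eqref{eq:levels} give
\[
\sum_x\frac1{d(x)}\sum_{i,j\in E(x)}\sum_z\frac1{m_{ij}}\le4k\sum_i\frac1{m_i}\le32k^2L.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:S}
Suppose $I(Y;Z\mid X)\ge\eta$ and $N\eta/(40\Lambda)\ge160$. Then $S\ge N\eta/(40\Lambda)-40k$ with probability at least $0.9$.
\end{lemma}

\begin{proof}
Let $h(x)=\E[g(Y)\mid X=x]$ and $\nu(x)=\E[\sqrt{g(Y)}\mid X=x]$. Put $\xi_i=\sqrt{g_i}-\nu(X_i)$ and $\gamma=\E\|\xi_i\|^2=1-\E\|\nu(X)\|^2$.

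We first bound $\gamma$. Apply Lemma~\ref{lem:lr} to the chain $X-Y-Z-Z$, for which $\ell=\log\frac{P(Z\mid Y)}{P(Z\mid X)}$ and $\Delta\ge\eta$. The convex function $s\mapsto\E e^{-s\ell}$ is at most $1-t\eta/2$ at $s=t$, and at most $1$ at $s=1$. So it is at most $1-t\eta/4$ at $s=1/2$. Since $\nu\le\sqrt h$ coordinatewise,
\[
1-\gamma\le\E\big\langle\nu(X),\sqrt{h(X)}\big\rangle=\E e^{-\ell/2}\le1-\frac{\eta}{40\Lambda}.
\]

Next, expanding the squares gives
\[
S=2\sum_i\|\xi_i\|^2-2\sum_x\frac1{d(x)}\Big\|\sum_{i\in E(x)}\xi_i\Big\|^2 .
\]
The variables $\|\xi_i\|^2$ are i.i.d.\ in $[0,2]$. By Chebyshev's inequality, their sum is at least $N\gamma/2$ except with probability $8/(N\gamma)\le0.05$. Given $X_1,\dots,X_N$, the $\xi_i$ are independent and centered, with second moments at most $1$. So the sum over $x$ has mean at most $k$, and it exceeds $20k$ with probability at most $0.05$.
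\end{proof}

\subsection{Soundness and Proof of Theorem~\ref{thm:tester}}\label{sec:sound}

Take $N=\big\lceil C\min\{k^{3/2}\Lambda^2/\eta,\ (k\Lambda^2/\eta)^{4/3}\}\big\rceil$ for a large constant $C$.

Suppose $I(Y;Z\mid X)=0$. Exchanging $X$ and $Y$ preserves the cores and negates $W$. Corollary~\ref{cor:cheb}, applied to the chain $Y-X-Z$, gives $-W>-\theta$ with probability at least $0.9$. In that event the tester accepts.

Suppose instead that $I(X;Z\mid Y)=0$ and $I(Y;Z\mid X)\ge\eta$. We have
\[
N/\sqrt\rho=\max\{N/\sqrt k,\ N^{3/4}\}\ge C^{3/4}k\Lambda^2/\eta .
\]
By Lemma~\ref{lem:S}, $S\ge C^{3/4}k\Lambda\sqrt\rho/40-40k$ with probability at least $0.9$. In that event, Lemma~\ref{lem:signal} with $s=\sqrt\rho/k$ gives
\[
64\mu\ge\rho\big(C^{3/4}\Lambda/40-48-32L\big).
\]
Since $L=O(\Lambda+\log C)$, a large enough absolute constant $C$ makes $\mu\ge4\theta$. By Corollary~\ref{cor:cheb}, the tester rejects with probability at least $0.8$ overall.

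A majority vote over $O(\log\frac1\delta)$ independent runs reduces the error probability to $\delta$.\qed

\section{Tree Structure Recovery}\label{sec:tree}

\subsection{The Chow-Liu Algorithm}

As in~\cite{BGPV21}, we pair the returned edges with the true ones.

\begin{fact}\label{fact:pair}
For every spanning tree $T$ there is a bijection $f\mapsto e(f)$ from $T$ to $T^*$ such that $e(f)$ lies on the path in $T^*$ between the endpoints of $f$.
\end{fact}

\begin{proof}
Any $s$ edges of $T$ form a forest, so their paths in $T^*$ together contain at least $s$ edges. Apply Hall's theorem.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cl}]
Let $\eta=\eps/n$, and take $\Lambda$ and $t$ as in Lemma~\ref{lem:lr}. Consider any pair $f=uv$ and any edge $e=xy$ on the path from $u$ to $v$ in $T^*$, named in path order. Then $X_u-X_x-X_y-X_v$ is a Markov chain, and Lemma~\ref{lem:lr} applies with $\Delta=w(e)-w(f)$. Markov's inequality for $e^{-tN\wh\E\ell}$ gives
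\[
\Pr\big[\wh\E\ell\le(3\Delta-2\eta)/4\big]\le e^{-Nt\eta/4}=e^{-N\eta/(40\Lambda)} .
\]
By Theorem~\ref{thm:agrawal}, each pair $f$ has $\kl{\wh P_f}{P_f}>\eta/8$ with probability at most $2^{k^2}e^{-N\eta/16}$.

There are at most $n^3$ of these bad events in total. For $N\ge C\Nd$, none of them occurs with probability at least $1-\delta$. Then~\eqref{eq:plugin} gives, for all $e$ and $f$ as above,
\[
\wh w(e)-\wh w(f)\ge\wh\E\ell-\eta/4\ge\tfrac34\big(w(e)-w(f)-\eta\big).
\]
Summing over the bijection of Fact~\ref{fact:pair} for $\wh T$, we get
\[
0\ge\wh w(T^*)-\wh w(\wh T)\ge\tfrac34\big(w(T^*)-w(\wh T)-\eps\big).
\]
By~\eqref{eq:loss}, $\wh T$ is $\eps$-approximate.
\end{proof}

\subsection{Recovery from an Order Tester}

For a vertex $b$, define a graph $G_b$ on $[n]$ as follows. Distinct $a,c\ne b$ are adjacent if the tester rejects $(X_b,X_c,X_a)$ or $(X_b,X_a,X_c)$. The vertex $b$ is isolated. When the answers are correct, Definition~\ref{def:order} and~\eqref{eq:chain} give two properties.
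\begin{enumerate}
\item[(P1)] If $b$ lies on the path from $a$ to $c$ in $T^*$, then $ac\notin G_b$.
\item[(P2)] If $c\ne a$ lies on the path from $a$ to $b$ in $T^*$, and $ac\notin G_b$, then $w(ab)\ge w(ac)-\eta$.
\end{enumerate}
Paths include their endpoints, for which the statements are trivial. For a pair $f=xy$, let $G_f=G_x\cup G_y$.

\begin{lemma}\label{lem:sub}
If $e\in T^*$ and $e\notin G_f$, then $w(f)\ge w(e)-2\eta$.
\end{lemma}

\begin{proof}
Let $e=ac$ and $f=xy$. Deleting $e$ splits $T^*$ into the side of $a$ and the side of $c$.

Suppose $x$ and $y$ are on the same side, say that of $c$. By (P2), both $w(ax)$ and $w(ay)$ are at least $w(e)-\eta$. By data processing, $I(X_a;X_x,X_y)\le w(e)$. The chain rule now gives
\[
w(xy)=w(ax)+w(ay)-I(X_a;X_x,X_y)+I(X_x;X_y\mid X_a)\ge w(e)-2\eta .
\]

Otherwise, say $x$ is on the side of $a$ and $y$ is on the side of $c$. By (P2), both $w(xc)$ and $w(ay)$ are at least $w(e)-\eta$. Given $X_a$, the variable $X_x$ is independent of $(X_c,X_y)$. Hence~\eqref{eq:chain} and data processing give
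\[
w(xc)-w(xy)=I(X_x;X_c\mid X_y)\le I(X_a;X_c\mid X_y)=w(e)-w(ay)\le\eta .
\]
So again $w(xy)\ge w(e)-2\eta$.
\end{proof}

For $K\subseteq[n]$, let $\partial K$ be the indicator vector, over $\mathbb F_2$, of the pairs with exactly one endpoint in $K$. We have $\partial(K\triangle K')=\partial K+\partial K'$, so these \emph{cut vectors} form a vector space. A nonzero cut vector is nonzero on some edge of $T^*$. Therefore $n-1$ cut vectors are linearly independent if and only if the square matrix of their $T^*$-coordinates is nonsingular.

\begin{algorithm}[ht]
\caption{Finding a tree from the answers of an order tester}\label{alg:tree}
Build the graph $G_f$ for every pair $f$ of vertices\;
$\mathcal U\gets\{(f,K): K\text{ is a connected component of }G_f\}$\;
Find $n-1$ elements $(f,K_f)$ of $\mathcal U$ such that the pairs $f$ form a spanning tree $T$ and the vectors $\partial K_f$ are linearly independent\;
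\KwRet{$T$}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We use Algorithm~\ref{alg:tree}. Line 3 asks for a common independent set of size $n-1$ in a graphic matroid and a linear matroid, on a ground set of size at most $n^3$. If one exists, matroid intersection finds it in polynomial time~\cite{Edm70}.

\emph{A solution exists.} For $f\in T^*$, let $S_f$ be one side of $T^*\setminus\{f\}$. The path between any two vertices on opposite sides contains both endpoints of $f$. By (P1), no edge of $G_f$ crosses this cut. So $S_f$ is a union of components $K$ of $G_f$, and $\partial S_f$ is the sum of their cut vectors. The $T^*$-coordinates of $(\partial S_f)_{f\in T^*}$ form the identity matrix. By multilinearity of the determinant, some choice of one component $K_f\subseteq S_f$ for each $f\in T^*$ also gives a nonsingular matrix. This is a solution.

\emph{Every solution is good.} The matrix with entries $(\partial K_f)_e$, for $f\in T$ and $e\in T^*$, is nonsingular. A nonzero term of its determinant gives a bijection $f\mapsto e(f)$ such that $e(f)$ has exactly one endpoint in $K_f$. Since $K_f$ is a component of $G_f$, we have $e(f)\notin G_f$. Lemma~\ref{lem:sub} now gives $w(T)\ge w(T^*)-2\eta(n-1)$, and we conclude by~\eqref{eq:loss}.
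\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tree}]
Run the tester of Theorem~\ref{thm:tester} on every ordered triple, with $\eta=\eps/(2n)$ and error probability $\delta/n^3$. All the tests use the same samples. By a union bound, all answers are correct with probability at least $1-\delta$. Now apply Theorem~\ref{thm:reduction}.
\end{proof}

\section{Distribution Recovery}\label{sec:dist}

Given counts $N_1,\dots,N_d$ from $N$ samples, the add-$\lambda$ estimator is $\wt p_j=(N_j+\lambda)/(N+\lambda d)$.

\begin{theorem}[{\cite[Theorem 3]{Mou25}}]\label{thm:mourtada}
Let $N\ge12$, $d\ge2$, $\delta'\in(e^{-N/6},e^{-2})$ and $\lambda=\max\{1,\log(1/\delta')/d\}$. For every distribution $p$ on $d$ points, with probability at least $1-4\delta'$,
\[
\kl{p}{\wt p}\le110000\,\frac{d+\log d\,\log(1/\delta')}{N}.
\]
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dist}]
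Apply Theorem~\ref{thm:mourtada} to every pair marginal, with $d=k^2$ and $\delta'=\delta/(4n^2)$. With $O(\Nd)$ samples, all the estimates satisfy $\kl{P_f}{\wt P_f}\le\eps/(2n)$, with probability at least $1-\delta/2$. By Theorem~\ref{thm:cl}, $\wh T$ is $\eps/2$-approximate with probability at least $1-\delta/2$.

Root $\wh T$. Define $Q$ by taking the conditional distribution on each edge $f$ from $\wt P_f$, and the root marginal from any edge at the root. By the chain rule, each of the $n$ terms of the sum in~\eqref{eq:param} is at most $\max_f\kl{P_f}{\wt P_f}$. Hence $\kl PQ\le\eps$.
\end{proof}

\section{Lower Bounds for Structure Recovery}\label{sec:lower}

In this section $\eta=\eps/n\le c_0$, and $c$ is a sufficiently small absolute constant, which may differ between statements. An algorithm \emph{fails} if its tree is not $\eps$-approximate. It is enough to bound the failure probability for a randomly chosen tree-structured $P$.

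\subsection{The Logarithmic Term}

\begin{lemma}\label{lem:lblog}
If $N\le\frac c\eta\log\frac k\eta\log\frac n\delta$, then every algorithm fails on some tree-structured $P$ with probability more than $\delta$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{0,\dots,k-1\}$ and $p=200\eta/\log(k/\eta)\le1/2$. There are $s=\lceil n/2\rceil$ \emph{candidates} and $r=\lfloor n/2\rfloor$ \emph{leaves}. A uniformly random candidate $J$ is the center, and its value $O$ is uniform on $\Sigma$. The other variables are independent given $O$. Each other candidate equals $O$ with probability $1-p$, and is otherwise redrawn uniformly. Each leaf equals $O$ with probability $1/2$, and is otherwise $0$. So $T^*$ is the star centered at $J$.

\emph{A good tree identifies $J$.} Let $Z$ be a leaf, and let $V$ be any variable other than $Z$ and $O$. By~\eqref{eq:chain},
\[
I(Z;O)-I(Z;V)=\E\sum_z\kappa\big(\Pr[Z=z\mid O],\Pr[Z=z\mid V]\big).
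\]
When $O\ne0$, the term $z=O$ is at least $\frac12\big(\log\frac1{P(O\mid V)}-1\big)$. If $V$ is a candidate, the event $O\notin\{0,V\}$ has probability at least $p/4$, and on it $P(O\mid V)=p/k$. If $V$ is a leaf, the event $\{O\ne0,\,V=0\}$ has probability at least $1/4$, and on it $P(O\mid V)=1/(k+1)$. For small $c_0$, therefore,
\[
I(Z;O)-I(Z;V)\ge\tfrac18\min\{p(\log(k/p)-1),\ \log3-1\}\ge12\eta .
\]
Root the output tree $T$ at $J$. Then $w(T^*)-w(T)=\sum_{v\ne J}\big(w(vJ)-w(v\,\pa(v))\big)$, and every term is nonnegative. Each leaf not adjacent to $J$ contributes at least $12\eta$. Since $(r-1)/2\ge n/10$, an $\eps$-approximate tree joins $J$ to more than $(r+1)/2$ leaves. Two vertices of a tree have at most one common neighbor, so at most one candidate has this property.

\emph{The samples may not identify $J$.} Let $\mathcal E$ be the event that some other candidate agrees with $J$ in all $N$ samples. Candidates that agree in all samples have the same posterior probability of being the center. So the algorithm fails with probability at least $\Pr[\mathcal E]/2$.

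Each other candidate is never redrawn with probability $q=(1-p)^N\ge e^{-2Np}$, independently. For small $c$ we have $Np\le\frac1{48}\log\frac n\delta$, so $1/q\le(n/\delta)^{1/24}<1+\frac n{24\delta}$. Since $s-1\ge n/4$,
\[
(1-q)^{-(s-1)}\ge1+(s-1)\frac q{1-q}>1+6\delta .
\]
Thus $\Pr[\mathcal E]/2>3\delta/(1+6\delta)\ge\delta$.
\end{proof}

\subsection{The Alphabet Size}

The next two constructions, like those of~\cite{BGPV21}, are products of $\lfloor n/3\rfloor\ge n/5$ independent blocks. Each block is a three-variable Markov chain, and any leftover variables are constant. The \emph{loss} of a block is the weight of its true edges minus the weight of the output edges inside it. Pairs from different blocks have weight zero, so the losses are nonnegative and sum to $w(T^*)-w(T)$.

\begin{fact}\label{fact:blocks}
If each block has loss at least $100\eta$ with probability at least $0.45$, then the algorithm fails with probability more than $1/3$.
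\end{fact}

\begin{proof}
The fraction of such blocks lies in $[0,1]$ and has mean at least $0.45$. So it is at least $0.1$ with probability at least $0.35/0.9>1/3$. In that event the total loss is at least $2\eps$.
\end{proof}

\begin{lemma}\label{lem:lbtree}
If $N\le c\Nt$, then every algorithm fails on some tree-structured $P$ with probability more than $1/3$.
\end{lemma}

\begin{proof}
For $k<8$ this follows from Lemma~\ref{lem:lblog}. Otherwise put
\[
r=\lfloor k/4\rfloor,\quad K=r^2-1,\quad M=10N,\quad
\alpha=\frac{\min\{1,M/K\}}{200},\quad\beta=\frac{600\eta M}{K}.
\]
For small $c$ and $c_0$, both $\beta$ and $600\eta$ are at most $1/2$.

\emph{The blocks.} Each block is chosen independently as follows. Pick a fair bit $\omega$. Give one fixed cell of $[r]^2$ weight $M$. Each of the other $K$ cells is independently \emph{heavy}, with weight $1$, with probability $\alpha$. Otherwise it is \emph{light}, with weight $\beta$. Each light cell $(a,b)$ also gets a fair bit $\sigma_{ab}$.

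To draw a sample, choose a cell $(A,B)$ with probability proportional to its weight, and independent fair bits $R,U_0,U_1$. Let $V=U_\omega\oplus\sigma_{AB}$ if the cell is light, and let $V$ be a fresh fair bit otherwise. The three variables are
\[
Y_0=(R,A,U_0),\qquad Y_1=(R,A,U_1),\qquad Z=(B,V).
\]
Each takes at most $k$ values, and $Y_{1-\omega}-Y_\omega-Z$ is a Markov chain.

\emph{Small loss identifies $\omega$.} Let $\tau$ be the probability of drawing a light cell. Then
\[
I(Y_{1-\omega};Z)=I(A;Z),\quad I(Y_\omega;Z)=I(A;Z)+\tau\log2,\quad I(Y_0;Y_1)=H(A)+\log2 .
\]
So every forest on the block other than $\{Y_0Y_1,\,Y_\omega Z\}$ has loss at least $\tau\log2$. By Markov's inequality, with probability at least $0.99$ there are at most $\min\{K,M\}/2$ heavy cells. Then the total weight is at most $2M$ and the light weight is at least $300\eta M$, so $\tau\log2\ge100\eta$.

\emph{The samples do not identify $\omega$.} Suppose each cell receives an independent Poisson number of samples, with mean equal to its weight. In random order, these are i.i.d.\ samples from the block. There are at least $N$ of them except with probability $e^{-5N}<0.01$.

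Given $\omega$, the observations in different cells are independent, and the fixed cell carries no information about $\omega$. Record a sample in a cell as $(R,V,U_0\oplus V,U_1\oplus V)$. The bits $R$ and $V$ are uniform and independent of the rest, so we discard them. A particular sequence of $j\ge1$ pairs of bits, with coordinates indexed by $0$ and $1$, is then observed with probability
\[
\frac{4^{-j}}{j!}\Big(\alpha e^{-1}+(1-\alpha)e^{-\beta}\beta^j2^{j-1}\,\mathbf 1[\text{coordinate $\omega$ is constant}]\Big).
\]
The probabilities of sequences of length $0$ or $1$ do not depend on $\omega$. So the $\chi^2$-divergence between the two laws of a cell is at most
\[
\frac e\alpha\sum_{j\ge2}\frac{(2\beta)^{2j}}{j!}=O(\beta^4/\alpha).
\]
The KL divergence between the two laws of all the observations is therefore
\[
O\Big(\frac{K\beta^4}\alpha\Big)=O\Big(\frac{N^4\eta^4}{k^6}+\frac{N^3\eta^4}{k^4}\Big)=O(c^3).
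\]
By Pinsker's inequality, for small $c$ every guess of $\omega$ is wrong with probability at least $0.47$.

One way to guess is to simulate the other blocks, run the algorithm on the first $N$ samples, and read $\omega$ off its tree. Hence the loss of the block is at least $100\eta$ with probability at least $0.47-0.01-0.01$. Apply Fact~\ref{fact:blocks}.
\end{proof}

Lemmas~\ref{lem:lblog} and~\ref{lem:lbtree} give the lower bound in Theorem~\ref{thm:tree}.

\subsection{The Bias of Chow-Liu}

\begin{lemma}\label{lem:lbcl}
If $N\le ck^2/\eta$, then Chow-Liu fails on some tree-structured $P$ with probability more than $1/3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lblog} we may assume that $k$ exceeds a large constant. Since $\Nt\ge k^{4/3}/\eta$, by Lemma~\ref{lem:lbtree} we may then assume $N\ge20k/\eta$.

In each block, $X$ and $Z$ are independent and uniform on $\{1,\dots,2\lfloor k/2\rfloor\}$. The variable $Y$ consists of two bits. The first is the parity of $X$. The second is the parity of $Z$ with independent noise, chosen so that $I(Y;Z)=100\eta$. Then $X-Y-Z$ is a Markov chain and $I(X;Z)=0$, so omitting $YZ$ gives loss at least $100\eta$.

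Let $d=4\lfloor k/2\rfloor^2$. We claim that each of the following holds with probability at least $0.9$:
\begin{enumerate}
\item $\wh I(Y;Z)\le1010\eta$;
\item $\wh I(X;Y)\ge1/2$;
\item $\kl{\wh P_X}{P_X}+\kl{\wh P_Z}{P_Z}\le\eta$;
\item $\kl{\wh P_{XZ}}{P_{XZ}}\ge\frac1{128}\min\{1,d/N\}$.
\end{enumerate}
By~\eqref{eq:plugin} and Theorem~\ref{thm:agrawal}, the quantities in (1) and (3) have means at most $100\eta+4k/N$ and $2k/N$, so Markov's inequality applies. For (2), $\wh I(X;Y)$ is at least the empirical entropy of the parity of $X$, and $N$ is large.

For (4), let $\xi$ be the centered count of one of the $d$ values of $(X,Z)$. Its variance $\sigma^2$ is at least $N/(2d)$, and $\E\xi^4\le\sigma^2+3\sigma^4$. H\"older's inequality gives $\E|\xi|\ge\sigma^3/\sqrt{\E\xi^4}\ge\frac12\min\{\sigma,\sigma^2\}$. Hence
\[
\E\|\wh P_{XZ}-P_{XZ}\|_1\ge\tfrac14\min\{1,\sqrt{d/N}\}.
\]
By Efron--Stein, this distance has variance at most $4/N$. Since $d$ and $N$ are large, it is at least half its mean with probability at least $0.9$. Pinsker's inequality gives (4).

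Suppose all four events occur, which has probability at least $0.6$. Since $\iota(X;Z)=0$, identity~\eqref{eq:plugin} gives $\wh I(X;Z)\ge\frac1{128}\min\{1,d/N\}-\eta$. This exceeds $1010\eta$ for small $c$ and $c_0$. So $YZ$ is strictly the lightest edge of its triangle under $\wh w$, and it belongs to no maximum spanning tree. Apply Fact~\ref{fact:blocks}.
\end{proof}

Lemmas~\ref{lem:lblog} and~\ref{lem:lbcl} give the lower bound in Theorem~\ref{thm:cl}.

\appendix
\section{Proof of the Lower Bound in Theorem~\ref{thm:dist}}\label{app:dist}

If $Q$ is $T$-structured and $\kl PQ\le\eps$, then $T$ is $\eps$-approximate. So Lemma~\ref{lem:lblog} gives the logarithmic term of $\Nd$. The term $nk^2/\eps$ follows from a standard argument of Assouad's type, which we include for completeness.

Let $\eta=\eps/n$, $\zeta=\sqrt{200\eta}\le1/2$ and $K=\lfloor k^2/2\rfloor$. Fix $K$ disjoint couples of points in $\Sigma^2$. Let $P$ be a product of $\lfloor n/2\rfloor$ two-variable blocks $P_j$, with any leftover variable constant. Block $j$ gives the two points of couple $i$ the masses $(1\pm\sigma_{ji}\zeta)/(2K)$, where the $\sigma_{ji}$ are independent uniform signs. Every such $P$ is tree-structured.

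Given the output $Q$, let $Q_j$ be the conditional law under $Q$ of block $j$ given the earlier blocks, averaged over earlier blocks drawn from $P$. The chain rule and convexity give
\[
\kl PQ\ge\sum_j\kl{P_j}{Q_j}\ge\sum_j\big\|\sqrt{P_j}-\sqrt{Q_j}\big\|_2^2 .
\]
Call $(j,i)$ \emph{wrong} if $Q_j$ does not strictly order the points of couple $i$ as $P_j$ does. Each wrong couple contributes at least $(\sqrt{1+\zeta}-\sqrt{1-\zeta})^2/(4K)\ge\zeta^2/(4K)$ to the last sum.

The distribution $Q_j$ is determined by $Q$ and the signs of the earlier blocks. Flipping $\sigma_{ji}$ changes the law of the samples by $O(N\zeta^2/K)$ in KL divergence. So if $N\le ck^2/\eta$, Pinsker's inequality shows that each $(j,i)$ is wrong with probability at least $0.45$. As in Fact~\ref{fact:blocks}, with probability more than $1/3$ at least a tenth of them are wrong. In that event $\kl PQ\ge\lfloor n/2\rfloor\zeta^2/40>\eps$.\qed

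\end{document}
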